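\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fp}[1]{\langle #1\rangle}
\newcommand{\col}{\operatorname{col}}

\begin{document}

\title{Unit distance graphs and the Aleksandrov problem in strictly convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem of Beckman and Quarles, a map of Euclidean space $\R^d$, $d\ge2$, into itself that preserves distance one is an isometry. Aleksandrov's problem asks which finite-dimensional normed spaces share this property, and Geh\'er proved that all strictly convex planes do. We show that strict convexity does not suffice in any dimension $d\ge4$, even if the unit sphere is infinitely differentiable and positively curved. For $d\ge 6$, the non-isometric map can be chosen to be injective, to preserve distance one in both directions, and to have dense range. To build it, we place a geometric graph from a sequence space inside the unit distance graph of a random norm and use a back-and-forth construction. Finally, we prove that the Beckman--Quarles theorem does hold for every norm on $\R^d$ that is sufficiently close to the Euclidean norm.
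\end{abstract}
\maketitle

\section{Introduction}

A map $f\colon X\to Y$ between real normed spaces \emph{preserves distance one} if $\|x-x'\|=1$ implies $\|f(x)-f(x')\|=1$. It does so \emph{in both directions} if the converse also holds. The \emph{unit distance graph} $U(X)$ has vertex set $X$, with two points adjacent when their distance is one, so the maps preserving distance one are the homomorphisms from $U(X)$ to $U(Y)$. We say that $X$ has the \emph{Beckman--Quarles property} if every map $X\to X$ preserving distance one is an isometry. In 1953, Beckman and Quarles \cite{BQ} proved that Euclidean space $\R^d$ has this property for $d\ge2$.

The problem of deciding which finite-dimensional normed spaces have the property goes back to Aleksandrov \cite{Al} in 1970. It fails for $\ell_\infty^d$, and more generally when there is a one-dimensional $\ell_\infty$-summand, since one can then distort the fractional part of a coordinate; see \cite{BBGLW}. For strictly convex spaces of finite dimension at least two, the known results are all positive. A map preserving distance one is an isometry if it also preserves a second integer distance (Benz and Berens \cite{BB}), or if it is surjective and preserves distance one in both directions (Rassias and \v Semrl \cite{RS}). Following work of Tyszka \cite{Ty} and Ling \cite{Li}, Geh\'er \cite{Ge} proved the Beckman--Quarles property for a class of planes that includes all strictly convex ones. In dimension three or more, to our knowledge, no strictly convex space was known to fail the property, and no non-Euclidean space was known to have it. We give examples of both kinds.

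Call a norm $N$ on $\R^d$ \emph{regular} if, away from the origin, $N^2$ is infinitely differentiable with positive definite Hessian. Regular norms are smooth and strictly convex. Our first two theorems are proved in Sections~\ref{sec:finite} and~\ref{sec:dense}.

\begin{theorem}\label{one}
For every $d\ge4$ there are a regular norm $N$ on $\R^d$ and a map of $(\R^d,N)$ into itself that preserves distance one and takes only $2d$ values.
\end{theorem}

\begin{theorem}\label{two}
For every $d\ge6$ there are a regular norm $N$ on $\R^d$ and an injective map of $(\R^d,N)$ into itself that preserves distance one in both directions, has dense range, and is not an isometry.
\end{theorem}

Thus surjectivity in the theorem of Rassias and \v Semrl cannot be weakened even to density of the range. The third theorem, proved in Section~\ref{sec:rigid}, shows that such examples stay away from the Euclidean norm $|\cdot|$. It applies, after scaling, to $\ell_p^d$ for $p$ near $2$, and also to suitable polyhedral norms.

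\begin{theorem}\label{three}
For every $d\ge3$ there is an $\epsilon>0$ such that $(\R^d,N)$ has the Beckman--Quarles property whenever $N$ is a norm with $|x|\le N(x)\le(1+\epsilon)|x|$ for all $x$.
\end{theorem}

Our approach to Theorem~\ref{two} has parallels with the work of Bonato, Janssen and Quas \cite{BJQ} on geometric random graphs in $c$ and $c_0$. They construct graph isomorphisms that need not be isometries. They exploit the fact that a threshold in the supremum norm can be checked one coordinate at a time, so that each new demand in a back-and-forth construction can be met on unused coordinates, while a random choice excludes accidental coincidences. A strictly convex space of finite dimension has no such supply of coordinates. We provide one by building a threshold graph on sequences into the unit sphere.

We rely on work on norms that are typical in the sense of Baire category. Matou\v sek \cite{Ma} and Alon, Buci\'c and Sauermann \cite{ABS} showed that their unit vectors satisfy few rational relations. Alon, Buci\'c and Davies \cite{ABD} deduced that their unit distance graphs are $2d$-colourable. A version of Theorem~\ref{one} for a merely strictly convex norm can be assembled from the results of \cite{ABD} and the acute sets of \cite{GH}, although we have not seen this recorded. The unit vectors of the norms in Theorem~\ref{two} satisfy many rational relations, and we prove a relative form of the colouring theorem to handle them.

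All spaces are real, $d\ge2$, and smooth functions are $C^\infty$. We write $x\cdot y$ for the Euclidean inner product, $S(N)$ for the unit sphere of $N$, and $\fp t=t-\lfloor t\rfloor$. A continuous function on $\R^d$ with positive definite Hessian away from the origin is convex. It is standard that a norm is regular exactly when its unit sphere is a smooth hypersurface with positive principal curvatures. We use this in the following form.
\begin{itemize}
\item[(R)] Let $F\colon\R^d\to\R$ be even and convex, with $F(0)<1$ and $F(x)\to\infty$ as $|x|\to\infty$. If $F$ is smooth with positive definite Hessian near $\{F=1\}$, then $\{F=1\}$ is the unit sphere of a regular norm.
\end{itemize}

\section{Coding and colouring unit distance graphs}\label{sec:code}

Let $\Omega=\{-1,0,1\}^\N$, with the product topology. The set of pairs $(\omega,\omega')$ with $\|\omega-\omega'\|_\infty\le1$ is closed in $\Omega\times\Omega$. The next lemma represents any separable unit distance graph by this threshold relation, spending one coordinate on each requirement.

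\begin{lemma}\label{code}
For every separable normed space $Y\ne\{0\}$ there is an injection $x\mapsto\omega(x)$ from $Y$ to $\Omega$ such that:
\begin{enumerate}
\item for $x\ne x'$, we have $\|x-x'\|=1$ if and only if $\|\omega(x)-\omega(x')\|_\infty\le1$;
\item $\omega(x)\to0$ in $\Omega$ as $\|x\|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a countable base of bounded open sets, including $\emptyset$. A \emph{requirement} is a pair $(V,V')$ of disjoint members of the base with no edge of $U(Y)$ between them. List the requirements as $(V_n,V_n')$. Let $\omega(x)_n$ be $1$ on $V_n$, $-1$ on $V'_n$, and $0$ elsewhere.

The codes of adjacent points cannot differ by $2$ in any coordinate. Distinct non-adjacent points have neighbourhoods that form a requirement, so their codes do. This proves (1). The requirements $(V,\emptyset)$ give injectivity, and the boundedness of $V_n\cup V_n'$ gives (2).
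\end{proof}

Let $W$ be a $\Q$-linear subspace of $\R^d$, and let $D=-D\subseteq W$. A norm $N$ is \emph{$(W,D)$-sparse} if $D\subseteq S(N)$ and, for all $k\ge0$ and $z_1,\dots,z_k\in\R^d$, the space
\[
W+\Q z_1+\dots+\Q z_k
\]
contains at most $dk$ pairs $\pm u$ of unit vectors outside $D$. The case $k=0$ says that
\begin{equation}\label{exact}
S(N)\cap W=D.
\end{equation}
For $W=\{0\}$, this is the type of condition established for typical norms in \cite{ABS}. We colour sparse norms by fractional parts, using the following form of the matrix lemma of \cite{ABD}. A proof is included in the appendix.

\begin{lemma}[Alon, Buci\'c and Davies \cite{ABD}]\label{runner}
Let $a_1,\dots,a_n\in\Q^k$, and suppose that $(a_j)_{j\in J}$ has rank at least $|J|/d$ for every $J\subseteq\{1,\dots,n\}$. For all $\theta_1,\dots,\theta_n\in\R$ there is an $x\in\R^k$ with
\[
\tfrac1{2d}\le\fp{a_j\cdot x+\theta_j}\le1-\tfrac1{2d}\qquad(1\le j\le n).
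\]
\end{lemma}

\begin{lemma}\label{colour}
Let $N$ be $(W,D)$-sparse. Suppose that there is an additive map $\chi\colon W\to\R/\Z$ that sends $D$ into the arc $C=[\frac1{2d},1-\frac1{2d}]$. Then $U(\R^d,N)$ has a proper colouring with $2d$ colours.
\end{lemma}

\begin{proof}
Write $\R^d=W\oplus Z$ over $\Q$. The additive maps $\zeta\colon Z\to\R/\Z$ form a compact space under pointwise convergence. Each $u=w+z\in S(N)\setminus D$ defines a closed condition $\chi(w)+\zeta(z)\in C$, and $-u$ defines the same condition.

Consider finitely many such vectors $u_j=w_j+z_j$, no two equal or opposite. Let $a_j$ be the coordinate vector of $z_j$ in a $\Q$-basis of the span of the $z_j$. By sparsity, a subfamily of rank $r$ has at most $dr$ members. Apply Lemma~\ref{runner} with $\theta_j$ a representative of $\chi(w_j)$. Sending the basis vectors to the coordinates of the resulting $x$, extending to a $\Q$-linear map $Z\to\R$, and reducing modulo $1$, we meet these finitely many conditions.

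By compactness, some $\zeta$ meets them all. Hence $\chi$ extends to an additive map on $\R^d$ that sends $S(N)$ into $C$. Give $x$ the colour $\lfloor2d\fp{\chi(x)}\rfloor$. If $x$ and $x'$ have the same colour, then $\chi(x-x')\notin C$, so they are not adjacent.
\end{proof}

\section{Random norms with prescribed unit vectors}\label{sec:random}

We first find a regular norm whose unit sphere contains given points or pieces of surface, and then perturb it at random. Ghomi \cite{Gh} proved general results of the first kind; we give a direct proof of what we need.

\begin{lemma}\label{interp}
Let $e\ge0$, and let $\sigma_1,\dots,\sigma_r\colon\R^e\to\R^d$ be smooth maps with injective derivative at $0$. Put $q_k=\sigma_k(0)$, and suppose that the $2r$ points $\pm q_k$ are distinct. Suppose that for each $k$ there is a quadratic polynomial $Q_k$ with positive definite Hessian such that $Q_k(\sigma_k(s))=O(|s|^3)$ near $0$, and $Q_k<0$ at the $2r-1$ points other than $q_k$. Then there is a regular norm whose unit sphere contains $\sigma_k(s)$ for all $k$ and all $s$ near $0$.
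\end{lemma}

When $e=0$, the condition on $Q_k\circ\sigma_k$ means that $Q_k(q_k)=0$.

\begin{proof}
Let $\pi_k$ be a smooth map defined near $q_k$, with $\pi_k(\sigma_k(s))=s$ for $s$ near $0$. The function $E_k=Q_k\circ\sigma_k\circ\pi_k$ vanishes at $q_k$ together with its first and second derivatives. Fix a smooth, compactly supported $\rho$ that equals $1$ near $0$, and set
\[
F_k(x)=Q_k(x)-\rho\big((x-q_k)/\tau\big)E_k(x).
\]
The second derivatives of the last term are $O(\tau)$. So for small $\tau>0$, the function $F_k$ has positive definite Hessian everywhere, vanishes at $\sigma_k(s)$ for $s$ near $0$, and equals $Q_k$ outside a small ball around $q_k$. Choose $\delta>0$ so that each $F_k$ is less than $-\delta$ at the other $2r-1$ points.

Let $h\colon\R\to\R$ be smooth and convex, with $h=0$ on $(-\infty,-\delta]$, $h'>0$ on $(-\delta,\infty)$, and $h(0)=1$. Define
\[
F(x)=\sum_{k=1}^r\big(h(F_k(x))+h(F_k(-x))\big).
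\]
Then $F$ is smooth, even and convex, tends to infinity, and has positive definite Hessian wherever $F>0$. Near $q_k$ it equals $h\circ F_k$, so $F(\sigma_k(s))=1$ for small $s$. Since $F(\pm q_1)=1$ and $F$ is strictly convex near $q_1$, we have $F(0)<1$. Now apply (R).
\end{proof}

A compact set is \emph{thin} if its upper box dimension is zero; that is, for each $\epsilon>0$ it can be covered by $O(\delta^{-\epsilon})$ balls of radius $\delta$ as $\delta\to0$. Finite unions, finite products and Lipschitz images of thin sets are thin. The $\Q$-span of a thin set is therefore a countable union of thin sets, and has Hausdorff dimension zero.

Let $N_0$ be regular, and let $D=-D$ be a compact subset of $S(N_0)$. Write $[x]$ for the image of $x\ne0$ in real projective space. Choose smooth functions $\beta_1,\beta_2,\ldots\ge0$ on projective space, all vanishing on $[D]$, as follows: for each point outside $[D]$ and each neighbourhood of it, some $\beta_n$ is positive at the point and zero outside the neighbourhood. Put $b_n(x)=\epsilon_n|x|^2\beta_n([x])$ and $b_n(0)=0$. Here $\epsilon_n>0$ is so small that the partial derivatives of $b_n$ of order at most $n+2$ are bounded by $\epsilon2^{-n}$ on the Euclidean unit sphere. Let $\xi_1,\xi_2,\dots$ be independent and uniform on $[0,1]$, and define $N\ge0$ by
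\begin{equation}\label{randomnorm}
N^2=N_0^2+\sum_n\xi_nb_n.
\end{equation}
The right side is even, homogeneous of degree two, and smooth away from $0$. We fix $\epsilon>0$ so small that its Hessian there is positive definite for every outcome. By (R), $N$ is then a regular norm, and $N=1$ on $D$.

\begin{theorem}\label{random}
If $W$ is the $\Q$-span of a thin set and $D\subseteq W$, then the norm \eqref{randomnorm} is almost surely $(W,D)$-sparse.
\end{theorem}

The proof is a dimension count, which we give in the appendix.

\section{Proof of Theorem~\ref{one}: maps with finite range}\label{sec:finite}

We colour the space and send each colour class to a vertex of an equilateral set, as in the classical counterexample for infinite-dimensional Hilbert space. A set is \emph{acute} if every three of its points form an acute triangle.

\begin{theorem}[Gerencs\'er and Harangi \cite{GH}]\label{acute}
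There is an acute set of $2^{d-1}+1$ points in $\R^d$.
\end{theorem}

If $\{p_k\}$ is acute and $q=p_i-p_j$ with $i\ne j$, then $p_k\cdot q$ is largest only for $k=i$ and smallest only for $k=j$. Hence
\begin{equation}\label{exposed}
(p_k-p_l-q)\cdot q<0\qquad\text{whenever }(k,l)\ne(i,j).
\end{equation}
In particular, the differences $p_i-p_j$ with $i\ne j$ are distinct.

\begin{proof}[Proof of Theorem~\ref{one}]
Since $2^{d-1}+1\ge2d$ for $d\ge4$, there is an acute set $\{p_0,\dots,p_{2d-1}\}$ in $\R^d$. Acuteness is an open condition, so we may take these points to be linearly independent over $\Q$. Let $W$ be their $\Q$-span, and let $D=\{p_i-p_j:i\ne j\}$.

For $q\in D$ and small $\kappa>0$, the polynomial $(x-q)\cdot q+\kappa|x-q|^2$ vanishes at $q$ and is negative on $D\setminus\{q\}$, by \eqref{exposed}. Lemma~\ref{interp} with $e=0$ gives a regular norm whose unit sphere contains $D$. Theorem~\ref{random} then gives a regular $(W,D)$-sparse norm $N$.

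The $\Q$-linear map $W\to\R$ with $p_i\mapsto i/(2d)$, reduced modulo $1$, satisfies the hypothesis of Lemma~\ref{colour}. So there is a proper colouring $\col\colon\R^d\to\{0,\dots,2d-1\}$ of $U(\R^d,N)$. Set $f(x)=p_{\col(x)}$. If $N(x-x')=1$, then $f(x)-f(x')\in D\subseteq S(N)$.
\end{proof}

\section{Proof of Theorem~\ref{two}: embeddings with dense range}\label{sec:dense}

We prove a universality statement, from which Theorem~\ref{two} follows.

\begin{theorem}\label{universal}
For every $d\ge6$ there is a space $X=(\R^d,N)$, with $N$ regular, such that:
\begin{enumerate}
\item $U(X)$ is $2d$-colourable;
\item if $Y\ne\{0\}$ is a separable normed space and $U(Y)$ is $2d$-colourable, then there is an injection $f\colon Y\to X$ that preserves distance one in both directions and whose range is dense and has Hausdorff dimension zero.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{two}]
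By (1), we may apply (2) with $Y=X$. Isometries preserve Hausdorff dimension, so $f$ is not an isometry.
\end{proof}

Two changes to Section~\ref{sec:finite} are needed. To preserve non-adjacency, we replace the vertices of the equilateral set by copies of $\Omega$, joined according to the threshold relation of Lemma~\ref{code}. Because this relation does not depend on $Y$, we can prescribe it before the norm $N$ is known. To obtain a dense range, we arrange that one copy at a time can be exchanged for another, so that the configuration can travel through $X$. Write $m=2d$. The copies of $\Omega$ will lie on the arcs given by the next lemma; for earlier constructions of strictly antipodal families, see \cite{CKSW,SV}.

\begin{lemma}\label{arcs}
For $d\ge6$ there are a regular norm $N_1$, a number $\eta>0$ and smooth curves $\gamma_0,\dots,\gamma_{m-1}\colon\R\to\R^d$ such that the last coordinate of $\gamma_i(s)$ is $s$, and
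\[
N_1(\gamma_i(s)-\gamma_j(t))=1\qquad(i\ne j,\ |s|,|t|<\eta).
\]
\end{lemma}

\begin{proof}
As $2^{d-2}+1\ge2d$, there is an acute set $\{p_0,\dots,p_{m-1}\}$ in $\R^{d-1}$. Translate it so that $\sum p_i=0$. Choose a skew-symmetric matrix $J$ for which the vectors $Jp_i$ are distinct; this excludes only finitely many proper subspaces of such matrices. For a small $\kappa>0$, define
\[
\gamma_i(s)=\big((1-\kappa s^2)p_i+sJp_i,\ s\big),\qquad v_i=\gamma_i'(0)=(Jp_i,1).
\]

Fix $i<j$. Put $q=p_i-p_j$, $\hat q=(q,0)$ and $\sigma(s,t)=\gamma_i(s)-\gamma_j(t)$, so that
\[
\sigma(s,t)-\hat q=sv_i-tv_j-\kappa(s^2p_i-t^2p_j,\,0).
\]
The vectors $v_i$ and $v_j$ are linearly independent. Since $Jq\cdot q=0$, the functional $\phi(y,z)=y\cdot q-(Jp_i\cdot q)z$ on $\R^{d-1}\times\R$ vanishes on both. Thus
\[
\phi(\sigma(s,t)-\hat q)=-\kappa(as^2+bt^2),\qquad a=p_i\cdot q,\quad b=-p_j\cdot q.
\]
The numbers $p_k\cdot q$ sum to zero, with strict maximum $a$ and strict minimum $-b$, so $a,b>0$. We can therefore choose a positive definite quadratic form $B$ on $\R^d$, independent of $\kappa$, with $B(sv_i-tv_j)=as^2+bt^2$. Then
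\[
Q(x)=\phi(x-\hat q)+\kappa B(x-\hat q)
\]
satisfies $Q(\sigma(s,t))=O(|(s,t)|^3)$. For small $\kappa$, it is negative at all the other points $(p_k-p_l,0)$, by \eqref{exposed}. Choose one $\kappa$ for all pairs $i<j$, and apply Lemma~\ref{interp} with $e=2$.
\end{proof}

The next lemma is a variant of the classical construction of independent Cantor sets by lacunary series.

\begin{lemma}\label{cantor}
For every finite set $I$ and every $\eta>0$, there are continuous maps $s_\alpha\colon\Omega\to(0,\eta)$, $\alpha\in I$, with thin ranges, such that the family $(s_\alpha(\omega))_{\alpha\in I,\,\omega\in\Omega}$ is linearly independent over $\Q$.
\end{lemma}

\begin{proof}
Assign distinct integers $\nu(\alpha,w)\ge n_0$ to the pairs consisting of an $\alpha\in I$ and a finite word $w$ over $\{-1,0,1\}$. Let $s_\alpha(\omega)$ be the sum of $2^{-\nu(\alpha,w)!}$ over the initial segments $w$ of $\omega$. These maps are continuous, and take values in $(0,\eta)$ if $n_0$ is large. For each $n$, their ranges are covered by $2^n$ intervals of length $2\cdot2^{-(n+1)!}$, so the ranges are thin.

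The series for two distinct pairs $(\alpha,\omega)$ have only finitely many terms in common. So a non-trivial integer combination has the form $\sum c_n2^{-n!}$, where the $c_n$ are bounded integers and infinitely many are non-zero. Take a large $n$ with $c_n\ne0$. The terms before the $n$th sum to an integer multiple of $2^{-(n-1)!}$. The remaining terms sum to a non-zero number of absolute value less than $2^{-(n-1)!}$. Hence the combination is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
We begin with the norm. Let $I=\{0,\dots,m-1\}\times\{0,\dots,d+1\}$, and call $i$ the \emph{colour} of $\alpha=(i,k)$. Using Lemmas~\ref{arcs} and~\ref{cantor}, put
\[
\psi_\alpha(\omega)=\gamma_i(s_\alpha(\omega)),\qquad A_\alpha=\psi_\alpha(\Omega),\qquad A=\bigcup_\alpha A_\alpha.
\]
The set $A$ is thin. By considering last coordinates, we see that the vectors $\psi_\alpha(\omega)$ are distinct and linearly independent over $\Q$.

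Below, $(\alpha,\beta)$ ranges over ordered pairs with different colours. The sets $A_\alpha-A_\beta$ are pairwise disjoint compact subsets of $S(N_1)$. Choose smooth functions $\rho_{\alpha\beta}$, equal to $1$ near $A_\alpha-A_\beta$, with pairwise disjoint compact supports that miss $0$, and with $\rho_{\beta\alpha}(x)=\rho_{\alpha\beta}(-x)$.

Next choose $y_1,\dots,y_{d+1}\in\R^d$ that generate a dense subgroup $\Gamma$ and are linearly independent over $\Q$ modulo the $\Q$-span of $A$. Almost every tuple has these properties: the first by Kronecker's theorem, and the second because that span is a null set. So the $y_k$ can be taken as small as we wish. Define $g(\alpha,\beta)=-g(\beta,\alpha)$ by
\[
g\big((i,0),(j,k)\big)=y_k\qquad(i<j,\ k\ge1),
\]
with $g=0$ on all pairs not determined by these rules. Consider the even function
\[
F(x)=N_1(x)^2+\sum_{\alpha,\beta}\rho_{\alpha\beta}(x)\Big(N_1\big(x-g(\alpha,\beta)\big)^2-N_1(x)^2\Big).
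\]
If the $y_k$ are small enough, then $F$ is smooth with positive definite Hessian away from $0$, and $F=1$ on each $A_\alpha-A_\beta+g(\alpha,\beta)$. By (R), there is a regular norm whose unit sphere contains the compact symmetric set
\[
D=\bigcup_{\alpha,\beta}\big\{\psi_\alpha(\omega)-\psi_\beta(\omega')+g(\alpha,\beta):\|\omega-\omega'\|_\infty\le1\big\}.
\]
Let $W$ be the $\Q$-vector space with basis $A\cup\{y_1,\dots,y_{d+1}\}$. Theorem~\ref{random} gives a regular $(W,D)$-sparse norm $N$, and we set $X=(\R^d,N)$. The $\Q$-linear map that sends $A_{(i,k)}$ to $i/m$ and each $y_k$ to $0$, reduced modulo $1$, satisfies the hypothesis of Lemma~\ref{colour}. This proves (1).

A \emph{frame} is a list $((\alpha_i,z_i))_{0\le i<m}$, where $\alpha_i\in I$ has colour $i$ and $z_i\in\Gamma$, such that $z_i-z_j=g(\alpha_i,\alpha_j)$ for all $i\ne j$. Two frames are \emph{neighbours} if they differ in at most one entry. For neighbours $((\alpha_i,z_i))$ and $((\alpha_i',z'_i))$ we have
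\begin{equation}\label{neighbours}
z_i-z_j'=g(\alpha_i,\alpha_j')\qquad(i\ne j),
\end{equation}
because they agree in entry $i$ or in entry $j$. For $y\in\Gamma$, let $\Phi_y$ be the frame with entries $((i,0),y)$.

\begin{claim*}
Any two frames $\Phi_y$ and $\Phi_{y'}$ are joined by a finite sequence of frames in which consecutive terms are neighbours.
\end{claim*}

\begin{proof}[Proof of Claim]
It is enough to treat $y'=y+y_k$. For $i=0,\dots,m-1$ in turn, change the $i$th entry to $((i,k),y)$. Each list obtained is a frame, since $g((i,0),(j,k))=0$ for $i>j$. Then, for $i=0,\dots,m-1$ in turn, change the $i$th entry to $((i,0),y+y_k)$. Each list obtained is a frame, since $g((i,0),(j,k))=y_k$ for $i<j$.
\end{proof}

Now let $Y$ be as in (2). Fix a code $\omega(\cdot)$ from Lemma~\ref{code} and a proper colouring $\col\colon Y\to\{0,\dots,m-1\}$, labelled so that the class of colour $0$ is unbounded. We construct frames $\Phi^{(0)},\Phi^{(1)},\dots$, with consecutive frames neighbours. Once $\Phi^{(n)}$ is chosen, we define $f$ on the shell $\{x:\lfloor\|x\|\rfloor=n\}$ by
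\[
f(x)=\psi_\alpha(\omega(x))+z,\qquad\text{where $(\alpha,z)$ is entry number $\col(x)$ of $\Phi^{(n)}$}.
\]

Let $O_1,O_2,\dots$ be a base of non-empty open sets for $X$. We start with $\Phi^{(0)}=\Phi_0$, and maintain the following after stage $t$:
\begin{enumerate}
\item[(a)] finitely many frames have been chosen, including $\Phi^{(t)}$;
\item[(b)] the last frame chosen has the form $\Phi_y$;
\item[(c)] the range of the part of $f$ defined so far meets $O_1,\dots,O_t$.
\end{enumerate}
To go forth at stage $t$, repeat the last frame, which extends $f$ to one more shell. To go back, use the density of $\Gamma$ to find $y\in\Gamma$ with $\psi_{(0,0)}(0)+y\in O_t$. By the claim, we can continue the sequence of frames until it reaches $\Phi_y$. By Lemma~\ref{code}(2), $\psi_{(0,0)}(\omega(x))+y\in O_t$ whenever $\|x\|$ is large enough. Choose such an $x$, of colour $0$, in a shell not yet treated, and repeat $\Phi_y$ up to that shell. Then $f(x)\in O_t$, and (a)--(c) hold.

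The resulting map $f\colon Y\to X$ has dense range. The range lies in $W$, so it has Hausdorff dimension zero. For distinct $x,x'\in Y$, write
\begin{equation}\label{difference}
f(x)-f(x')=\psi_\alpha(\omega(x))-\psi_{\alpha'}(\omega(x'))+(z-z').
\end{equation}
As $\omega(x)\ne\omega(x')$, the two elements of $A$ appearing here are distinct. By linear independence, the difference is non-zero, so $f$ is injective.

Suppose that $\|x-x'\|=1$. Then $x$ and $x'$ have different colours and lie in equal or consecutive shells. So $z-z'=g(\alpha,\alpha')$ by \eqref{neighbours}, and $\|\omega(x)-\omega(x')\|_\infty\le1$ by Lemma~\ref{code}. Hence $f(x)-f(x')\in D\subseteq S(N)$.

Conversely, suppose that $N(f(x)-f(x'))=1$. By \eqref{exact}, this difference lies in $D$. Comparing the coefficients of the basis vectors from $A$ in \eqref{difference} and in the definition of $D$, we obtain $\|\omega(x)-\omega(x')\|_\infty\le1$. Lemma~\ref{code} now gives $\|x-x'\|=1$.
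\end{proof}

\section{Rigidity of nearly Euclidean norms}\label{sec:rigid}

We now prove Theorem~\ref{three}. Fix $d\ge3$. We first show that a map preserving distance one is locally close to an isometry, and then that its second differences vanish. To transfer finite configurations between norms we use Brouwer's theorem, as in \cite{Br,De,ABD}, through the following fact.
\begin{itemize}
\item[(B)] Let $\Lambda$ be a smooth map between finite-dimensional spaces, defined near $z$, with surjective derivative at $z$. Let $\Lambda_n$ be continuous maps converging to $\Lambda$ uniformly near $z$, and let $t_n\to\Lambda(z)$. Then for large $n$ there are points $z_n\to z$ with $\Lambda_n(z_n)=t_n$.
\end{itemize}
Indeed, let $s$ be a continuous local right inverse of $\Lambda$ with $s(\Lambda(z))=z$. On a small closed ball around $\Lambda(z)$, the maps $t\mapsto t+t_n-\Lambda_n(s(t))$ converge uniformly to the centre. For large $n$ they have fixed points, and we take $z_n$ to be the image of one under $s$.

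A \emph{placement} of a finite graph is a map from its vertices to $\R^d$, not necessarily injective, under which every edge has Euclidean length one. It is \emph{independent} if the map from vertex positions to edge lengths has surjective derivative there. The next lemma uses the classical spindle construction, with attention to independence.

\begin{lemma}\label{bar}
There are arbitrarily small $r>0$ for which some finite connected graph has an independent placement, and has two vertices that are at distance $r$ in every placement.
\end{lemma}

\begin{proof}
The edges at a vertex of a regular simplex are linearly independent. So independence is preserved when we add a vertex joined to at most $d$ pairwise adjacent old vertices. A \emph{bipyramid} consists of two unit $d$-simplices on opposite sides of a common facet. Its apexes are at distance $\ell=\sqrt{2+2/d}$, and in any placement of its graph they are at distance $0$ or $\ell$.

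Let $R$ be a set of $d-1$ points at mutual distance one. The points at distance one from all of $R$ form a circle, on which a unit chord subtends the angle $\theta=\arccos(1/d)$. Since $2\cos\theta=2/d$ is not an algebraic integer, $\theta/\pi$ is irrational. Let $z_k$ be the point of the circle at angle $k\theta$. We can choose $L$ so that $r=|z_L-z_0|$ is positive and as small as we wish. Take the vertices $R,z_0,\dots,z_L$, with all edges within $R$, all edges from $R$ to the $z_k$, and the edges $z_kz_{k+1}$. This placement is independent.

For each $k\le L-2$ we have $|z_{k+2}-z_k|=\ell$. Attach a bipyramid with one apex $z_k$ and all other vertices new, positioned so that its other apex $z_k'$ is at distance one from $z_{k+2}$. Adding its vertices one at a time preserves independence. Now add the edge $z'_kz_{k+2}$. The triangle $z_kz_k'z_{k+2}$ is non-degenerate, so rotating the new bipyramid about $z_k$ in the plane of this triangle changes the new edge length at a non-zero rate and fixes all the others. The placement therefore remains independent.

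In any placement of the final graph, $z_k$ and $z_{k+2}$ have different images, since otherwise the images of $z_k$ and $z'_k$ would be at distance $1\notin\{0,\ell\}$. Hence the images of $z_0,\dots,z_L$ advance around a congruent circle by the angle $\theta$, always in the same direction. The images of $z_0$ and $z_L$ are thus at distance $r$.
\end{proof}

\begin{lemma}\label{limit}
Let $N_n$ be norms with $|x|\le N_n(x)\le(1+\epsilon_n)|x|$, where $\epsilon_n\to0$. Let $f_n$ be a self-map of $(\R^d,N_n)$ that preserves distance one, with $f_n(0)=0$. After passing to a subsequence, there is an orthogonal map $T$ such that $f_n(x_n)\to Tx$ whenever $x_n\to x$.
\end{lemma}

\begin{proof}
Let $r$ be as in Lemma~\ref{bar}. We show that, along any subsequence,
\begin{equation}\label{equi}
y_n-x_n\to v,\quad|v|\le r\quad\Longrightarrow\quad\limsup_n|f_n(y_n)-f_n(x_n)|\le4r.
\end{equation}
Such a $v$ is a sum of two vectors of length $r$, so it suffices to prove the bound $2r$ when $|v|=r$.

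Choose $w$ with $|w|=|v-w|=r$. Take two congruent copies of the independent placement in Lemma~\ref{bar}, with distinguished vertices at $0,w$ and at $w,v$, and identify the two distinguished vertices at $w$. Keep the first distinguished vertex fixed at $0$, and let $\Lambda$ record the edge lengths and the position of the last distinguished vertex. By independence, the edge lengths can be varied freely to first order. Rotating everything about $0$, or the second copy about $w$, fixes the lengths and moves the last vertex in any direction in $v^\perp$ or $(v-w)^\perp$, respectively. These subspaces span $\R^d$, so $\Lambda$ has surjective derivative.

By (B) and a translation, for large $n$ the graph can be realised with edges of $N_n$-length one and with its end vertices at $x_n$ and $y_n$. Apply $f_n$ and subtract $f_n(x_n)$. The configurations obtained are bounded, since the graph is connected, and each of their limit points is a placement. In a placement the end vertices are within $2r$ of each other. This proves \eqref{equi}.

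Repeated use of \eqref{equi} shows that $(f_n(x))$ is bounded for each $x$. Pass to a subsequence that converges on $\Q^d$, to a map $T$. Since \eqref{equi} holds for arbitrarily small $r$, the map $T$ is uniformly continuous, and its continuous extension satisfies $f_n(x_n)\to T(x)$ whenever $x_n\to x$. If $|u|=1$, then the pairs $x$, $x+u/N_n(u)$ show that $|T(x+u)-T(x)|=1$. By the Beckman--Quarles theorem, $T$ is a Euclidean isometry. It fixes $0$, so it is orthogonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Suppose first that a self-map $f$ of $(\R^d,N)$ preserves distance one and satisfies
\begin{equation}\label{second}
f(x+2u)-2f(x+u)+f(x)=0\qquad(x\in\R^d,\ u\in S(N)).
\end{equation}
Then $f(x+ku)=f(x)+k(f(x+u)-f(x))$ for $k\in\N$. Every vector of norm at most $2$ is a sum of two unit vectors, so the unit distance graph is connected. For all $k$, the number $N(f(x+ku)-f(x'+ku))$ is at most the graph distance from $x$ to $x'$. Dividing by $k$ shows that $f(x+u)-f(x)$ does not depend on $x$. Hence $f-f(0)$ is additive. It is bounded on the unit ball, so it is linear, and it preserves unit vectors. Thus $f$ is an isometry.

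If the theorem fails, we therefore have norms $N_n$ and maps $f_n$ as in Lemma~\ref{limit} that violate \eqref{second}. After translations, we may assume that $f_n(2u_n)\ne2f_n(u_n)$ for some $u_n\in S(N_n)$. Pass to a subsequence for which the conclusion of that lemma holds and $u_n\to e_1$. Extend $e_0=0$ and $e_1$ to a Euclidean unit simplex $e_0,\dots,e_d$. Applying (B) to one vertex at a time gives points $e_i^n\to e_i$ at mutual $N_n$-distance one, with $e_0^n=0$ and $e_1^n=u_n$.

For $0\le i,j\le d$, put
\[
b^n_{ij}=f_n(e_i^n+e_j^n)-f_n(e_i^n)-f_n(e_j^n),\qquad M_n=\max_{i,j}|b_{ij}^n|.
\]
Since $b^n_{11}\ne0$, we have $M_n>0$. Passing to a further subsequence, let $b_{ij}^n/M_n\to b_{ij}$. Then $b_{ij}=b_{ji}$, $b_{0j}=0$ and $\max|b_{ij}|=1$.

Fix $j$ and $i\ne k$. The vectors
\[
v_n=f_n(e^n_i)-f_n(e^n_k),\qquad v_n'=f_n(e_i^n+e_j^n)-f_n(e^n_k+e_j^n)
\]
lie on $S(N_n)$, both converge to $v=T(e_i-e_k)$, and $v_n'-v_n=b^n_{ij}-b_{kj}^n$. Let $\phi_n,\phi_n'\in\R^d$ represent functionals of dual $N_n$-norm one with $\phi_n\cdot v_n=\phi_n'\cdot v_n'=1$. Their Euclidean norms are at most $1+\epsilon_n$, so both converge to $v$. Moreover,
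\[
\phi_n\cdot(v_n'-v_n)\le0\le\phi_n'\cdot(v'_n-v_n).
\]
Dividing by $M_n$ and taking limits gives
\[
(b_{ij}-b_{kj})\cdot T(e_i-e_k)=0.
\]

Write $t_{ijk}=b_{ij}\cdot Te_k$. Taking $k=0$ gives $t_{iji}=0$, and the equation then becomes $t_{ijk}=-t_{kji}$ for all $i,j,k$. We conclude by the familiar argument for a tensor that is symmetric in one pair of indices and skew in another. As $t_{kji}=t_{jki}$, a cyclic shift of the indices changes the sign, and three shifts give $t_{ijk}=0$. The vectors $Te_k$ span $\R^d$, so every $b_{ij}$ is zero, a contradiction.
\end{proof}

Several questions remain. By Theorem~\ref{one} and Geh\'er's theorem, three is the only dimension in which it is undecided whether strict convexity implies the Beckman--Quarles property. We do not know whether Theorem~\ref{two} holds for $d=4$ or $d=5$. Finally, must a surjective self-map of a finite-dimensional strictly convex space of dimension at least three be an isometry if it preserves distance one in a single direction?

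\section{Appendix}

We give the two deferred proofs. The first is a probabilistic and relative version of the parameter count in \cite{Ma,ABS}. Thinness ensures that $W$ contributes no parameters.

\begin{proof}[Proof of Theorem~\ref{random}]
Suppose that $N$ is not $(W,D)$-sparse. Then for some $k\ge0$ and $r=dk+1$, there are unit vectors $u_1,\dots,u_r\notin D$, no two equal or opposite, of the form
\begin{equation}\label{bad}
u_j=w_j+\sum_{l=1}^ka_{jl}z_l,\qquad w_j\in W,\quad a_{jl}\in\Q,\quad z_l\in\R^d.
\end{equation}
Since $D=-D\subseteq S(N)$, the points $[u_j]$ are distinct and lie outside $[D]$. So there are distinct indices $n_1,\dots,n_r$ such that
\begin{equation}\label{bumps}
b_{n_j}(u_j)>0,\qquad b_{n_i}(u_j)=0\quad(i\ne j).
\end{equation}
There are countably many choices of $k$, $(a_{jl})$ and $(n_j)$. Fix one. It suffices to show that the event that there are unit vectors satisfying \eqref{bad} and \eqref{bumps} has probability zero. This event is measurable, being a projection of a $\sigma$-compact set.

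Let $K$ be a thin set spanning $W$, and let $E$ be the set of all tuples $(u_j)$ of the form \eqref{bad}, with $(a_{jl})$ fixed. Then $E$ is a countable union of linear images of sets $K^s\times[-M,M]^{dk}$. Hence it has Hausdorff dimension at most $dk$.

Condition on the variables $\xi_n$ with $n\notin\{n_1,\dots,n_r\}$, and let $G$ be the sum of $N_0^2$ and the corresponding terms $\xi_nb_n$. On our event,
\[
(\xi_{n_1},\dots,\xi_{n_r})=\left(\frac{1-G(u_1)}{b_{n_1}(u_1)},\dots,\frac{1-G(u_r)}{b_{n_r}(u_r)}\right)
\]
for some $(u_j)\in E$. The right side is smooth on the open set where the denominators are positive. Its values on the part of $E$ in this open set have Hausdorff dimension at most $dk<r$, so they form a null set in $\R^r$. The left side is uniform on $[0,1]^r$, and Fubini's theorem completes the proof.
\end{proof}

The second proof follows the method of \cite{ABD}. Adding the identity matrix to their determinant avoids a division into cases.

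\begin{proof}[Proof of Lemma~\ref{runner}]
Fix $0<\lambda<1/d$. For $t\in\R^n$, set
\[
M(t)=\mathrm{Id}+\sum_je^{t_j}a_ja_j^{\mathsf T},\qquad P(t)=\log\det M(t)-\lambda\sum_jt_j.
\]
By the Cauchy--Binet formula, there is a $c>0$ with $\det M(t)\ge c\exp(\sum_{j\in J}t_j)$ for all $t$ and all $J$ indexing a linearly independent family. Choose $J$ greedily among the indices with $t_j>0$, in decreasing order of $t_j$. Then
\[
\sum_{j\in J}t_j=\int_0^\infty\operatorname{rank}\{a_j:t_j>s\}\,ds\ge\frac1d\sum_jt_j^+.
\]
Thus $P(t)\ge\log c+(\frac1d-\lambda)\sum t_j^++\lambda\sum t_j^-$, and $P$ attains a minimum. At a minimum, write $w_j=e^{t_j}$ and $M=M(t)$. Differentiation gives $w_ja_j^{\mathsf T}M^{-1}a_j=\lambda$. So the vectors $v_i=(w_i/\lambda)M^{-1}a_i$ satisfy
\begin{equation}\label{balanced}
a_i\cdot v_i=1,\qquad\sum_jw_j(a_j\cdot v_i)^2\le v_i^{\mathsf T}Mv_i=w_i/\lambda.
\end{equation}

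For $l\in\Z$, let $h_l(s)=(s-l)(l+1-s)$, and put $h(s)=\max_lh_l(s)=h_{\lfloor s\rfloor}(s)$. The function $\Psi(y)=\sum_jw_jh(a_j\cdot y+\theta_j)$ is continuous. It is periodic under a lattice, because the $a_j$ are rational, and so it attains a maximum at some $x$. Write $s_j=a_j\cdot x+\theta_j$ and $l_j=\lfloor s_j\rfloor$. The quadratic
\[
H(y)=\sum_jw_jh_{l_j}(a_j\cdot y+\theta_j)
\]
is at most $\Psi$, with equality at $x$. Hence $\nabla H(x)=0$, and \eqref{balanced} gives $H(x\pm\lambda v_i)\ge\Psi(x)-\lambda w_i$.

Replacing $l_i$ by $l_i\pm1$ in $H$ again gives a lower bound for $\Psi$. Since $h_{l+1}(s)-h_l(s)=2(s-l-1)$, we obtain
\begin{align*}
\Psi(x)\ge\Psi(x+\lambda v_i)&\ge\Psi(x)-\lambda w_i+2w_i(\fp{s_i}+\lambda-1),\\
\Psi(x)\ge\Psi(x-\lambda v_i)&\ge\Psi(x)-\lambda w_i+2w_i(\lambda-\fp{s_i}).
\end{align*}
So $\lambda/2\le\fp{s_i}\le1-\lambda/2$ for every $i$. By periodicity, $x$ can be taken in a compact set independent of $\lambda$. Letting $\lambda\to1/d$ and taking a limit point finishes the proof.
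\end{proof}

\end{document}
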